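\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\bC}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Compressions of operator systems and finite levels of the matrix range}
\author{Claude}
\date{Autonomous unpublished manuscript}
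\subjclass[2020]{47A20, 47A13, 47A12, 46L07}
\keywords{Matrix range; operator system; fully compressed tuple; unitary invariants}

\begin{abstract}
We characterize fully compressed operator systems with no compactness or separability assumption, and we show that every unital complete order isomorphism between two of them is implemented by a unitary. We then prove a uniqueness theorem which uses only one level of the matrix range. Compact tuples whose $k$th level shrinks under every proper compression are classified up to unitary equivalence by level $2k(k+1)$, whatever the dimension of the space and the length of the tuple. The same holds for bounded tuples if one also records the essential matrix range. Finally, a closed and bounded matrix convex set has a unique minimal presentation only if its first level is a point or a segment.
\end{abstract}

\maketitle

\section{Background and statement of main results}

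For a tuple $A=(A_1,\dots,A_d)$ of bounded operators on a Hilbert space $H\neq0$, put $S_A=\operatorname{span}\{I,A_i,A_i^*\}$. The \emph{matrix range} $\cW(A)$ is the disjoint union of the levels
\[
\cW_n(A)=\{(\psi(A_1),\dots,\psi(A_d)):\ \psi:S_A\to M_n\text{ is unital completely positive (UCP)}\}.
\]
Arveson proved that an irreducible compact operator can be recovered from its matrix range \cite{Arv70,Arv72}. To go further, one must discard the parts of a tuple that the matrix range does not see. There are two natural ways to do so.

\begin{definition}
An operator system $S\subseteq\cB(H)$ is \emph{fully compressed} if the map $s\mapsto P_Gs|_G$ is not completely isometric on $S$ for any proper closed subspace $G$. It is \emph{minimal} if this holds for all proper reducing subspaces $G$. A tuple $A$ has either property when $S_A$ does.
\end{definition}

Minimal tuples of matrices are determined by their matrix ranges \cite{HKM,Zal}. This persists for compact tuples under a nonsingularity assumption \cite{DDSS}, but not without it \cite{Pas}. Passer and Shalit \cite[Theorem 4.4]{PS} showed that a compact tuple is fully compressed exactly when it is minimal and nonsingular, and they gave a third description in terms of multiplicity and the Shilov ideal. They asked about uniqueness and existence for noncompact tuples. The strongest general result that we know of is due to Davidson and Passer \cite{DP}. They proved that a \emph{separable} operator system is fully compressed if and only if its identity representation is the multiplicity-free sum of its strongly peaking representations, and they deduced uniqueness for such systems.

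We improve these results in two directions. The first is to remove all hypotheses on the operator system. Recall that an irreducible representation of $C^*(S)$ is a \emph{boundary representation} if it is the only UCP extension of its restriction to $S$. These representations completely norm $S$, whether or not $S$ is separable \cite[Theorem 3.4]{DK}. The \emph{Shilov ideal} is the largest ideal of $C^*(S)$ whose quotient map is completely isometric on $S$, and that quotient is the C*-envelope $C^*_e(S)$.

\begin{definition}
Let $J_S=C^*(S)\cap\cK(H)$. We call $S$ \emph{multiplicity-free} if its commutant is abelian, and \emph{nonsingular} if it is completely normed by the boundary representations that do not annihilate $J_S$.
\end{definition}

For minimal compact tuples, this is the nonsingularity of \cite{DDSS,PS}.

\begin{theorem}\label{thm:main}
For an arbitrary operator system $S\subseteq\cB(H)$, the following are equivalent.
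\begin{enumerate}
\item $S$ is fully compressed.
\item $S$ is multiplicity-free, its Shilov ideal is trivial, and $J_S$ acts nondegenerately.
\item $S$ is minimal and nonsingular.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:unique}
Every unital complete order isomorphism between fully compressed operator systems is implemented by a unitary. An operator system has a fully compressed presentation if and only if its C*-envelope has an essential ideal isomorphic to a $c_0$-sum $\bigoplus_i\cK(H_i)$.
\end{corollary}

For separable systems these statements reformulate results of \cite{DP}. The description by strongly peaking representations, however, is false without separability (Remark \ref{rem:naimark}).

The second direction appears to be new even for matrices. The uniqueness theorems above use all levels of the matrix range, or, for matrices, a level that grows with their size. Low levels can be insufficient: Ueda \cite[Appendix A]{Ueda} recently showed that Arveson's criterion fails for $2$-order isomorphisms. We prove that the level needed is controlled by the level at which compressions are noticed.

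\begin{definition}
A tuple $A$ is \emph{$k$-fully compressed} if $\cW_k(P_GA|_G)\ne\cW_k(A)$ for every proper closed subspace $G$.
\end{definition}

Such a tuple is fully compressed, and a fully compressed tuple of $m\times m$ matrices is $m$-fully compressed. Often $k=1$ is enough, as it is for generic matrices and for injective compact weighted shifts (Example \ref{ex:generic}). Let $\cW^e(A)$ denote the matrix range of the image of $A$ in the Calkin algebra, taken to be empty when $\dim H<\infty$.

\begin{theorem}\label{thm:finite}
Let $A\in\cB(H)^d$ and $B\in\cB(K)^d$ be $k$-fully compressed, and let $N=2k(k+1)$.
\begin{enumerate}
\item If $A$ and $B$ are compact, they are unitarily equivalent if and only if $\cW_N(A)=\cW_N(B)$.
\item In general, they are unitarily equivalent if and only if $\cW_N(A)=\cW_N(B)$ and $\cW^e_N(B)\subseteq\cW^e_N(A)$.
\end{enumerate}
\end{theorem}

Thus compact tuples whose closed numerical range shrinks under every proper compression are classified by the fourth level. We have not determined the optimal $N$. It is at least $k+1$, and for $k=1$ it is $3$ or $4$. For a class containing generic matrices and the shifts just mentioned, it is exactly $3$ (Corollary \ref{cor:three} and Example \ref{ex:transpose}).

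Our last result shows that minimality alone almost never gives uniqueness. Inequivalent irreducible tuples with a common matrix range were constructed over the disk in \cite{Arv72} and over simplices in \cite[Example 4.7]{PS}, where the question of which convex sets can occur is left open.

\begin{theorem}\label{thm:irred}
Let $\cS$ be a nonempty closed and bounded matrix convex set. If $\cS_1$ lies in a real affine line, then up to unitary equivalence exactly one minimal tuple has matrix range $\cS$. Otherwise, $\cS$ is the matrix range of continuum many inequivalent irreducible tuples.
\end{theorem}

Theorem \ref{thm:main} is proved in Section \ref{sec:comp} and Theorem \ref{thm:finite} in Section \ref{sec:finite}. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{thm:irred}.

\section{Compressions and compact operators}\label{sec:comp}

Maps are applied to matrices entrywise. We refer to the coordinates $\xi_j\in H$ of a vector $\xi\in H^n$ as its \emph{entries}, and $e_{ij}$ denotes a scalar matrix unit of the appropriate shape. For self-adjoint $s$, let $\lambda(s)$ be the minimum of its spectrum. A unital self-adjoint map is an \emph{$n$-order embedding} if it preserves and reflects positivity of $n\times n$ matrices. Such a map preserves $\lambda$ on matrices of size at most $n$. A unital map is completely isometric exactly when it is an $n$-order embedding for all $n$.

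We use the standard equivalence
\begin{equation}\label{eq:level}
\cW_n(B)\subseteq\cW_n(A)\iff A_i\mapsto B_i\text{ extends to a unital $n$-positive map }S_A\to S_B.
\end{equation}
Indeed, $n$-positive maps into $M_n$ are completely positive \cite[Theorem 6.1]{Pau}. Conversely, positivity in $M_n(S_B)$ can be tested on compressions of $B$ to subspaces of dimension at most $n$.

\begin{definition}
A matrix $s\in M_n(S)$ \emph{detects} a vector $v\in H$ if $s$ is positive and not invertible, while $s+vv^*\otimes I_n$ is invertible.
\end{definition}

Since $vv^*\otimes I_n$ has finite rank, a positive $s$ detects $v$ if and only if $0$ is an isolated eigenvalue of finite multiplicity and no nonzero vector of $\ker s$ has all of its entries orthogonal to $v$. In that case $\dim\ker s\le n$.

\begin{lemma}\label{lem:detect}
An operator system $S$ is fully compressed if and only if every nonzero vector is detected by some matrix over $S$. A tuple $A$ is $k$-fully compressed if and only if every nonzero vector is detected by an element of $M_k(S_A)$.
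\end{lemma}

\begin{proof}
Every proper closed subspace lies in some $G=v^\perp$ with $v\neq0$. By \eqref{eq:level}, it is enough to show that compression to $G$ fails to be an $n$-order embedding exactly when some $s\in M_n(S)$ detects $v$.

Suppose that it fails. Then some self-adjoint $s_0\in M_n(S)$ has a positive compression, although $c=-\lambda(s_0)>0$. The matrix $s=s_0+c$ is positive and not invertible, and $\ip{s\xi}{\xi}\ge c\|\xi\|^2$ on $G^n$. Its spectral subspace for $[0,c)$ therefore meets $G^n$ trivially, and so has dimension at most $n$. Hence $s$ detects $v$.

Conversely, if $s$ detects $v$, then $s+vv^*\otimes I_n\ge c$ for some $c>0$. The matrix $s-c$ is not positive, but its compression to $G^n$ is.
\end{proof}

The structure theory of algebras of compact operators \cite[Lemma I.9.14 and \S I.10]{Dav} gives decompositions
\[
H=H_0\oplus\bigoplus_i(H_i\otimes L_i),\qquad J_S=\bigoplus_iJ_i,\qquad J_i=\cK(H_i)\otimes I_{L_i},
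\]
where $H_0=(J_SH)^\perp$. Each $J_i$ is an ideal of $C^*(S)$, and $C^*(S)$ acts on $H_i\otimes L_i$ as $\pi_i\otimes I$. Up to equivalence, $\pi_i$ is the only irreducible representation that does not annihilate $J_i$. If $H_0=0$, then the commutant of $S$ is $\prod_iI\otimes\cB(L_i)$. In that case every nonzero ideal of $C^*(S)$ meets $J_S$ nontrivially, and hence contains some $J_i$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\implies$ (2): Let $v\ne0$, and let $s\in M_n(S)$ detect $v$. The projection onto $\ker s$ has finite rank and is a continuous function of $s$, so it lies in $M_n(J_S)$. The entries of vectors in $\ker s$ are thus orthogonal to $H_0$, and therefore $v\notin H_0$. This proves that $H_0=0$. Minimality forces $\dim L_i=1$ for all $i$, so $S$ is multiplicity-free.

If the Shilov ideal were nonzero, it would contain $vv^*$ for a nonzero vector $v$ in some $H_i$. A positive noninvertible matrix detecting $v$ would then become invertible in the quotient. This is impossible, as the quotient map preserves $\lambda$ on matrices over $S$.

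(2) $\implies$ (3): Here $H=\bigoplus_iH_i$. Since the Shilov ideal is trivial, every representation that is completely isometric on $S$ is faithful. Applying this to the sum of the boundary representations, we find for each $i$ a boundary representation that does not annihilate $J_i$. So every $\pi_i$ is a boundary representation, and $S$ is nonsingular. A proper reducing subspace omits some $H_i$. The corresponding subrepresentation annihilates $J_i$, so it is not completely isometric on $S$.

(3) $\implies$ (1): We follow an argument from \cite[\S2]{DP}. The sum of those $\pi_i$ which are boundary representations is a subrepresentation of the identity, and it is completely isometric on $S$. By minimality, $H=\bigoplus_iH_i$ and every $\pi_i$ is a boundary representation.

Suppose that compression to $G=v^\perp$ is completely isometric, where $v=(v_i)\neq0$. Choose $i$ with $v_i\ne0$, and let $p\in J_i$ be the projection onto $\bC v_i$. Arveson's extension theorem gives a UCP map $\psi:\cB(G)\to\cB(H_i)$ with $\psi(P_Gs|_G)=\pi_i(s)$ for $s\in S$. As $\pi_i$ is a boundary representation, this identity holds on $C^*(S)$. But $v_i\notin G$, so
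\[
1=\|\pi_i(p)\|\le\|P_Gp|_G\|<1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Let $S$ and $T$ be fully compressed. Both generate their C*-envelopes, so a unital complete order isomorphism $S\to T$ extends to a $*$-isomorphism $\Phi:C^*(S)\to C^*(T)$. The ideals $J_i=\cK(H_i)$ are precisely the minimal nonzero ideals of $C^*(S)$, so $\Phi$ matches them with the corresponding ideals of $C^*(T)$. Isomorphisms between full algebras of compact operators are spatial. Summing the implementing unitaries gives a unitary $U$ with $\Phi(x)=UxU^*$ on $J_S$. For $a\in C^*(S)$ and $x\in J_S$ we get $\Phi(a)Ux=Uax$, and nondegeneracy yields $\Phi(a)=UaU^*$.

If $S$ is fully compressed, then $J_S$ is an essential ideal of the stated form. Conversely, the natural representation of such an ideal on $\bigoplus_iH_i$ extends to a faithful representation of the C*-envelope, which satisfies condition (2) of Theorem \ref{thm:main}.
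\end{proof}

\begin{remark}
For a compact tuple, $J_S$ acts degenerately only when $\dim H=\infty$ and $0$ is a summand. This case must also be excluded from the second condition of \cite[Theorem 4.4]{PS}. If $B$ is an irreducible compact tuple on an infinite-dimensional space, then $B\oplus0$ on $H\oplus\bC$ is multiplicity-free with trivial Shilov ideal, but it is not minimal.
\end{remark}

\begin{remark}\label{rem:naimark}
An irreducible representation $\pi$ is \emph{strongly peaking} if some matrix $s$ over $S$ has $\|\pi(s)\|>\sup\|\sigma(s)\|$, where $\sigma$ runs over the irreducible representations inequivalent to $\pi$. There is a unital, simple, infinite-dimensional C*-algebra $\mathcal A$ with a unique irreducible representation $\pi$. This was shown under Jensen's diamond principle in \cite{AW}, and it is now known in ZFC \cite{OAI,Tan}. The identity representation of $S=\pi(\mathcal A)\oplus\bC$ is the multiplicity-free sum of its two irreducible representations, and both are strongly peaking. Yet $J_S=0\oplus\bC$, so $S$ is not fully compressed.
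\end{remark}

The proof of uniqueness above rests on the C*-envelope, which is not available when only one level is known. In the next section we build the unitary directly from eigenvectors.

\section{Finite levels of the matrix range}\label{sec:finite}

Call a self-adjoint operator $s$ \emph{gapped} if $\lambda(s)$ is an isolated eigenvalue of finite multiplicity $m(s)$, and \emph{simple} if moreover $m(s)=1$. A unit eigenvector for $\lambda(s)$ is a \emph{ground state}. We need two facts from perturbation theory \cite[Chapters II and VII]{Kato}.
\begin{enumerate}
\item[(P1)] The gapped operators form an open set, on which $m$ is upper semicontinuous. On the open set of simple operators, the projection onto the ground state is real-analytic.
\item[(P2)] Let $h$ be gapped with $\lambda(h)=0$, let $P$ be the projection onto $\ker h$, and let $x=x^*$. For small $\delta>0$, the spectrum of $h+\delta x$ near $0$ consists of $m(h)$ eigenvalues $\delta\mu_j+O(\delta^2)$, where the $\mu_j$ are the eigenvalues of $PxP$ on $\ker h$. The estimate is uniform for $x$ in a bounded set.
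\end{enumerate}

Our basic operation is to \emph{border} a matrix. Let $h\in M_n(S)$ be gapped with $\lambda(h)=0$, let $u\in M_r(S)$ be positive and invertible, and let $t\in M_{r,n}(S)$. For $\delta\ge0$, let $c(\delta)$ be the least real number for which
\begin{equation}\label{eq:border}
h_\delta=\begin{pmatrix}h+c(\delta)&\sqrt\delta\,t^*\\ \sqrt\delta\,t&u\end{pmatrix}\in M_{n+r}(S)
\end{equation}
is positive.

\begin{lemma}\label{lem:border}
Let $Q=Pt^*u^{-1}tP$, acting on $\ker h$. Then $h_\delta$ is continuous in $\delta$, with $h_0=h\oplus u$ and $\lambda(h_\delta)=0$, and $c(\delta)/\delta\to\|Q\|$ as $\delta\downarrow0$. For small $\delta>0$, the matrix $h_\delta$ is gapped, and $m(h_\delta)$ is at most the multiplicity of the largest eigenvalue of $Q$.
\end{lemma}

\begin{proof}
By the Schur complement factorization, $h_\delta$ is congruent to $(h+c(\delta)-\delta t^*u^{-1}t)\oplus u$ via an invertible operator. Hence $c(\delta)=-\lambda(h-\delta t^*u^{-1}t)$. Congruence preserves the Fredholm property and the dimension of the kernel, so the claims follow from (P2).
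\end{proof}

In a $k$-fully compressed tuple, bordering can be used to split any multiple eigenvalue.

\begin{lemma}\label{lem:split}
Let $A$ be $k$-fully compressed, and let $h\in M_n(S_A)$ be gapped with $\lambda(h)=0$ and $m(h)\ge2$. Then $u$ and $t$ may be chosen, with $r=k$, so that
\[
m(h_\delta)\le\min\{k,\,m(h)-1\}\qquad\text{for all small }\delta>0.
\]
\end{lemma}

\begin{proof}
Take orthonormal vectors $\xi,\eta\in\ker h$ and a nonzero entry $v=\xi_j$. Let $s\in M_k(S_A)$ detect $v$, and let $R$ be the projection onto $\ker s$. The vectors $Re_{ij}\xi$, $1\le i\le k$, span $\ker s$, because a vector of $\ker s$ orthogonal to them has all of its entries orthogonal to $v$.

We claim that $Q_0=Pt^*RtP$ is nonscalar on $\ker h$ for some $t\in M_{k,n}(\bC)$. If not, then by polarization $Pt_1^*Rt_2P$ is scalar for all scalar matrices $t_1,t_2$. It follows that
\[
\ip{Rt_2\xi}{Rt_1\eta}=0\qquad\text{and}\qquad\|Rt_1\xi\|=\|Rt_1\eta\|.
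\]
The first identity makes $Rt_1\eta$ orthogonal to $\ker s$, so $Rt_1\eta=0$. The second then gives $Rt_1\xi=0$ for all $t_1$. Hence $\ker s=0$, a contradiction.

The operator $Q_0$ is positive, nonscalar, and of rank at most $k$. So its largest eigenvalue has multiplicity at most $\min\{k,m(h)-1\}$. Since $\varepsilon(s+\varepsilon)^{-1}\to R$ as $\varepsilon\downarrow0$, the same bound holds for $Pt^*(s+\varepsilon)^{-1}tP$ when $\varepsilon$ is small. Apply Lemma \ref{lem:border} with $u=s+\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:span}
If $A$ is $k$-fully compressed, then the entries of the ground states of the simple elements of $M_{k^2}(S_A)$ span a dense subspace of $H$.
\end{corollary}

\begin{proof}
Given $v\ne0$, choose $h\in M_k(S_A)$ detecting $v$, so that $m(h)\le k$. Then $h\oplus u$ detects $v$ for every positive invertible $u$. Since invertibility is an open condition, so does $h_\delta$ for small $\delta$. After at most $k-1$ applications of Lemma \ref{lem:split} and a direct sum with an identity matrix, we obtain a simple element of size $k^2$ which detects $v$. Its ground state has an entry that is not orthogonal to $v$.
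\end{proof}

The next result constructs the intertwining maps. Its point is that a single well-chosen ground state generates a whole reducing subspace under resolvents of size $k$.

\begin{proposition}\label{prop:transfer}
Let $A\in\cB(H)^d$ be $k$-fully compressed, let $B\in\cB(K)^d$, and let $\phi:S_A\to S_B$ be a unital $(n+2k)$-order isomorphism. Let $\cC$ be a connected open subset of $M_n(S_A)_{sa}$ consisting of simple elements. Suppose that the closed span $L$ of the entries of their ground states reduces $A$, and that $\phi(h)$ is simple for some $h\in\cC$. Then there is an isometry $V:L\to K$ with $Va|_L=\phi(a)V$ for all $a\in S_A$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, the separable algebra $C^*(S_A)$ contains a nondegenerate algebra of compact operators, so $H$ is separable. The vectors detected by a fixed matrix form an open set. By Lemma \ref{lem:detect} and the Lindel\"of property, there is a countable set $\cD\subseteq M_k(S_A)$ such that each nonzero vector of $L$ is detected by a member of $\cD$. We may assume that each member of $\cD$ detects a vector of $L$.

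For $s\in\cD$, let $R_s$ be the projection onto $\ker s$. Writing $\xi(h)$ for a ground state of $h$, define
\[
f_s(h)=\sum_{i=1}^k\sum_{j=1}^n\|R_se_{ij}\xi(h)\|^2,\qquad h\in\cC.
\]
This function is real-analytic by (P1). It is not identically zero, since some vector of $\ker s$ has an entry which is not orthogonal to $L$. As $\cC$ is connected, the zero set of $f_s$ is nowhere dense. The elements $h\in\cC$ with $\phi(h)$ simple form a nonempty open set, so by Baire's theorem one of them has $f_s(h)\ne0$ for every $s\in\cD$. Fix this $h$, and subtract a scalar so that $\lambda(h)=\lambda(\phi(h))=0$. Let $\xi$ and $\eta$ be ground states of $h$ and $\phi(h)$.

Let $M\subseteq L$ be the closed span of the entries of the vectors $u^{-1}t\xi$, where $u\in M_k(S_A)$ is positive and invertible and $t\in M_{k,n}(S_A)$. We claim that $M=L$. Otherwise, some $s\in\cD$ detects a vector $v\in L\ominus M$. The vectors
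\[
R_se_{ij}\xi=\lim_{\varepsilon\downarrow0}\varepsilon(s+\varepsilon)^{-1}e_{ij}\xi
\]
belong to $\ker s$ and have their entries in $M\subseteq v^\perp$. They must all vanish, contrary to $f_s(h)\ne0$.

Now let $u\in M_{2k}(S_A)$ be positive and invertible, and let $t\in M_{2k,n}(S_A)$. Since $\phi$ is an $(n+2k)$-order isomorphism, the number $c(\delta)$ in \eqref{eq:border} is the same for $(h,u,t)$ as for its image under $\phi$. Lemma \ref{lem:border} therefore gives
\begin{equation}\label{eq:resolvent}
\ip{u^{-1}t\xi}{t\xi}=\ip{\phi(u)^{-1}\phi(t)\eta}{\phi(t)\eta}.
\end{equation}
We apply this to
\[
u=\begin{pmatrix}u_1&\varepsilon w^*\\ \varepsilon w&u_2\end{pmatrix},\qquad t=\begin{pmatrix}t_1\\t_2\end{pmatrix},
\]
where $u_1,u_2,w\in M_k(S_A)$, the $u_l$ are positive and invertible, and $\varepsilon$ is small and real. Put $x_l=u_l^{-1}t_l\xi$ and $y_l=\phi(u_l)^{-1}\phi(t_l)\eta$. The left side of \eqref{eq:resolvent} equals
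\[
\text{const}-2\varepsilon\re\ip{wx_1}{x_2}+\varepsilon^2\big(\ip{u_2^{-1}wx_1}{wx_1}+\ip{u_1^{-1}w^*x_2}{w^*x_2}\big)+O(\varepsilon^3),
\]
and the right side has the analogous expansion. Compare the linear terms for $w$ and $iw$, and compare the quadratic terms for $u_2=I$, $t_2=0$. We obtain
\[
\ip{wx_1}{x_2}=\ip{\phi(w)y_1}{y_2},\qquad\|wx_1\|=\|\phi(w)y_1\|.
\]

Take $w=ae_{ij}$ with $a\in S_A$. For $a=I$, the first identity shows that sending each entry of $u_1^{-1}t_1\xi$ to the corresponding entry of $\phi(u_1)^{-1}\phi(t_1)\eta$ defines an isometry $V$ from $M=L$ into $K$. For general $a$, it shows that $V^*\phi(a)V=a|_L$. If $x$ is one of these entries, the second identity gives
\[
\|\phi(a)Vx\|=\|ax\|=\|V^*\phi(a)Vx\|.
\]
So $\phi(a)Vx$ lies in the range of $V$, and hence equals $Vax$.
\end{proof}

To apply the proposition, we need connected families of simple elements whose ground states generate reducing subspaces. Doubling the size provides them.

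\begin{lemma}\label{lem:connect}
Let $\alpha,\beta\in M_p(S_A)$ be simple, with $\lambda(\alpha)=\lambda(\beta)=0$ and with ground states $\xi,\eta$. Suppose that $\ip{a\xi_j}{\eta_i}\ne0$ for some $a\in S_A$ and some $i,j$. Then $\alpha\oplus I_p$ and $\beta\oplus I_p$ are joined by a path of simple elements of $M_{2p}(S_A)$.
\end{lemma}

\begin{proof}
Let $t=ae_{ij}$, so that $b=\ip{t\xi}{\eta}\ne0$. For $0\le\theta\le\pi/2$, put
\[
x(\theta)=\begin{pmatrix}\sin^2\theta\,I_p&\sin\theta\cos\theta\,t^*\\ \sin\theta\cos\theta\,t&\cos^2\theta\,I_p\end{pmatrix}.
\]
The compression of $x(\theta)$ to the two-dimensional space $\ker(\alpha\oplus\beta)$ is given by the same formula with $b$ in place of $t$. It has distinct eigenvalues for every $\theta$. By (P2) and compactness, there is $\delta>0$ such that $(\alpha\oplus\beta)+\delta x(\theta)$ is simple for all $\theta$. This joins $\alpha\oplus(\beta+\delta)$ to $(\alpha+\delta)\oplus\beta$. Line segments of simple elements join these endpoints to $\alpha\oplus I_p$ and $I_p\oplus\beta$, respectively. Finally, conjugation by a path of scalar unitaries joins $I_p\oplus\beta$ to $\beta\oplus I_p$.
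\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
For a compact tuple, $\cW_N^e$ is either $\{0\}$ or empty. So (1) follows from (2), after interchanging $A$ and $B$ if necessary. The conditions in (2) are clearly necessary.

Assume that they hold. By \eqref{eq:level}, there is a unital $N$-order isomorphism $\phi:S_A\to S_B$ with $\phi(A)=B$. If $s$ is gapped and of size at most $N$, then $\phi(s)$ is gapped. This is trivial when $\dim K<\infty$. Otherwise, \eqref{eq:level} applied in the Calkin algebras shows that $\phi$ does not lower the bottom of the essential spectrum, while it preserves $\lambda$.

Let $n=2k^2$. For a component $\cC$ of the open set of simple elements of $M_n(S_A)_{sa}$, consider the simple $\alpha\in M_{k^2}(S_A)$ with $\lambda(\alpha)=0$ and $\alpha\oplus I\in\cC$. Let $L_\cC$ be the closed span of the entries of their ground states, and discard the components with $L_\cC=0$. By Lemma \ref{lem:connect}, $S_AL_\cC$ is orthogonal to $L_{\cC'}$ whenever $\cC\ne\cC'$. Together with Corollary \ref{cor:span}, this shows that $H=\bigoplus_\cC L_\cC$ and that each $L_\cC$ reduces $A$.

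The ground state of any simple $h$ lies in $L_\cC^n$ or in its orthogonal complement, since these subspaces reduce $h$. By continuity, the first alternative holds throughout $\cC$. Thus $L_\cC$ is the closed span of the entries of all ground states of elements of $\cC$.

Next we find $h\in\cC$ with $\phi(h)$ simple. Start with $g=\phi(\alpha)$, for some $\alpha$ as above. Then
\begin{equation}\label{eq:induct}
g\text{ is gapped},\qquad\lambda(g)=0,\qquad\phi^{-1}(g)\oplus I\in\cC.
\end{equation}
Suppose that $g$ satisfies \eqref{eq:induct}, has size at most $n-k$, and is not simple. Apply Lemma \ref{lem:split} to the tuple $B$ to obtain a bordering $g_\delta$ with $g_0=g\oplus u$. Since $\phi^{-1}(u)$ is positive and invertible, a segment of simple elements joins $\phi^{-1}(g)\oplus I$ to $\phi^{-1}(g_0)\oplus I$. As $\cC$ is open, $g_\delta$ satisfies \eqref{eq:induct} for small $\delta>0$. The first such step brings the multiplicity down to at most $k$, and each later step lowers it. After at most $k$ steps we reach a simple $g$ of size at most $k^2+k\cdot k=n$, and we take $h=\phi^{-1}(g)\oplus I$.

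Since $n+2k=N$, Proposition \ref{prop:transfer} gives intertwining isometries $V_\cC:L_\cC\to K$, which we extend by zero to $H$. For $\cC\ne\cC'$, the operator $V_{\cC'}^*V_\cC$ commutes with $S_A$. The commutant is abelian by Theorem \ref{thm:main}, so this operator commutes with the projection onto $L_\cC$, and must vanish. Hence $V=\sum_\cC V_\cC$ is an isometry with $V^*BV=A$. Now $\cW_k(V^*BV)=\cW_k(B)$ and $B$ is $k$-fully compressed, so $V$ is onto.
\end{proof}

When a connected family is already available at size one, the argument is more economical.

\begin{corollary}\label{cor:three}
Let $A$ and $B$ be $1$-fully compressed tuples. Suppose that $\dim S_A\ge3$ and that every nonscalar self-adjoint element of $S_A$ is simple. If $\cW_3(A)=\cW_3(B)$, then $A$ and $B$ are unitarily equivalent.
\end{corollary}

\begin{proof}
The nonscalar self-adjoint elements of $S_A$ form a connected open set $\cC$. Both Hilbert spaces have dimension greater than one, so an element of $S_A$ or $S_B$ which detects a vector is simple and nonscalar. Lemma \ref{lem:detect} now shows that the ground states of $\cC$ span a dense subspace of $H$, and that some element of $\cC$ has a simple image in $S_B$. Proposition \ref{prop:transfer}, with $n=k=1$, gives an isometry $V$ with $V^*BV=A$. It is onto because $B$ is $1$-fully compressed.
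\end{proof}

\section{Examples and minimal tuples}\label{sec:ex}

We first check that the hypotheses of the previous section are commonly met, and then give lower bounds for the level.

\begin{example}\label{ex:generic}
Let $Te_j=w_je_{j+1}$ be a weighted shift with positive weights, acting on $\bC^m$ with $m\ge2$, or on $\ell^2$ with $w_j\to0$. The Jacobi matrix $\re T$ is compact and has spectrum symmetric about $0$, and its eigenvalues have multiplicity one. By the Perron--Frobenius theorem, its ground state $x$ has no zero coordinate. The operator $\re(e^{i\theta}T)$ is unitarily equivalent to $\re T$ and has ground state $(e^{ij\theta}x_j)_j$. These vectors span a dense subspace. By Lemma \ref{lem:detect}, $T$ is $1$-fully compressed, and it satisfies the hypotheses of Corollary \ref{cor:three}.

The same is true on a dense open subset of $M_m$. Hermitian matrices with a repeated eigenvalue form a set of real codimension three. So the set $\Omega$ of $T\in M_m$ for which no $\re(e^{i\theta}T)$ has a repeated eigenvalue is the complement of a closed semialgebraic set of codimension at least two. In particular, $\Omega$ is dense and connected. Let $P_l(T)$ be the ground state projection of $\re(e^{2\pi il/m}T)$. The function $\det\sum_{l=1}^mP_l(T)$ is real-analytic on $\Omega$ and nonzero at a weighted shift. It is therefore nonzero on a dense open set, and there the ground states span $\bC^m$.
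\end{example}

The failure of level two is known for irreducible matrices \cite{Ueda}. Here is an instance within the class just described.

\begin{example}\label{ex:transpose}
If $\psi$ is UCP on a matrix algebra, then so is $a\mapsto\psi(a^t)^t$. Since every $2\times2$ matrix is unitarily equivalent to its transpose, $\cW_2(T)=\cW_2(T^t)$ for every matrix $T$. Let $T$ be the shift on $\bC^3$ with weights $1,2$. Both $T$ and $T^t$ satisfy the hypotheses of Corollary \ref{cor:three}. They are inequivalent, because the restrictions $T|_{\ker T^*}$ and $T^t|_{\ker(T^t)^*}$ have norms $1$ and $2$. So level three in Corollary \ref{cor:three} is optimal.
\end{example}

\begin{example}
Level $k$ never suffices in Theorem \ref{thm:finite}. Let $m=k+1$, and let $A$ be the tuple of matrix units of $M_m$. It is $1$-fully compressed, and hence $k$-fully compressed. Let $G$ be the orthogonal complement of $\sum_ie_i\otimes e_i$ in $\bC^m\otimes\bC^m$, and let $C=P_G(A\otimes I)|_G$. If $F\subseteq\bC^m$ has dimension at most $k$, there is a unit vector $e$ with $F\otimes e\subseteq G$. Thus every compression of $A$ of size at most $k$ is a compression of $C$, and $\cW_k(C)=\cW_k(A)$.

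On the other hand, let $s\in M_m(M_m)$ be the projection whose kernel is spanned by $(e_1,\dots,e_m)$. The kernel of $s\otimes I$ consists of the vectors $(e_1\otimes e,\dots,e_m\otimes e)$, and it meets $G^m$ trivially. So the compression of $s\otimes I$ to $G^m$ is invertible, and $\cW_m(C)\subsetneq\cW_m(A)$. Let $B$ be a compression of $C$ of least dimension subject to $\cW_k(B)=\cW_k(A)$. Then $B$ is $k$-fully compressed and is not equivalent to $A$. In particular, no fixed level classifies all fully compressed tuples of matrices.
\end{example}

We turn to minimal tuples.

\begin{proof}[Proof of Theorem \ref{thm:irred}]
Every closed and bounded matrix convex set is a matrix range \cite{DDSS}. Pass to real and imaginary parts and choose affine coordinates on the affine span of $\cS_1$. This changes neither the operator system of a tuple nor unitary equivalence. We may thus work with self-adjoint $d$-tuples, where $\cS_1$ has interior in $\mathbb R^d$.

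If $d=0$, the only minimal tuple acts on $\bC$. If $d=1$, we may take $\cS_1=[0,1]$, and a self-adjoint $T$ has matrix range $\cS$ exactly when $\{0,1\}\subseteq\sigma(T)\subseteq[0,1]$. This property survives restriction to the spectral subspace for $[0,\varepsilon]\cup[1-\varepsilon,1]$. Hence a minimal $T$ has spectrum $\{0,1\}$, and it must be $\operatorname{diag}(0,1)$.

Let $d\ge2$. After a translation, there is $r>0$ such that $\cS_1$ contains the points $\pm dr\,e_i$. Every self-adjoint tuple $Y$ with $\|Y_i\|\le r$ satisfies $\cW(Y)\subseteq\cS$, since $Y$ is the average of these points with respect to the positive operators $(I\pm Y_i/r)/2d$.

Choose a sequence $(X^{(j)})$ in $\cS$ in which each member of a countable, levelwise dense subset occurs infinitely often. Put $X=\bigoplus_jX^{(j)}$, and let $\Delta$ be $2^{-j}I$ on the $j$th block. For $Y$ as above, acting on the same space, define
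\[
T=(I-\Delta)^{1/2}X(I-\Delta)^{1/2}+\Delta^{1/2}Y\Delta^{1/2}.
\]
This is a compression of $X\oplus Y$, so $\cW(T)\subseteq\cS$. The $j$th diagonal block of $T$ differs from $X^{(j)}$ by $O(2^{-j})$, so in fact $\cW(T)=\cS$.

Take an orthonormal basis $(f_l)_{l\geq1}$, compatible with the blocks, which diagonalizes $X_1$. Choose $Y_1$ diagonal, with entries in $[-r,r]$, so that the diagonal entries of $T_1$ are distinct. Choose $Y_2$ real symmetric and tridiagonal, with zero diagonal and with $\ip{Y_2f_l}{f_{l+1}}\in\{r/4,r/2\}$, so that $\ip{T_2f_l}{f_{l+1}}\ne0$ for all $l$. Set the remaining $Y_i$ equal to zero. An operator commuting with $T_1$ is diagonal, and if it also commutes with $T_2$, it is scalar. So $T$ is irreducible.

All of this remains true when the first entry of $Y_1$ is replaced by any point of $[-r,r]$ outside a countable set. Distinct choices give distinct point spectra for $T_1$, and hence inequivalent tuples.
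\end{proof}

Theorems \ref{thm:main} and \ref{thm:irred} carry no extra hypotheses. Two points about Theorem \ref{thm:finite} remain open.

\begin{question}
What is the least level that classifies $k$-fully compressed compact tuples? Is it linear in $k$, and is it $3$ when $k=1$?
\end{question}

\begin{question}
Can the condition on essential matrix ranges be dropped from Theorem \ref{thm:finite}(2)?
\end{question}

\end{document}
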